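\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\J}{\mathcal J}
\newcommand{\E}{\mathcal E}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Heis}{\mathrm{Heis}}

\begin{document}

\title{The faithful dimension of $p$-groups over principal ideal rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite group $G$ and a principal ideal ring $R$, let $m_R(G)$ be the least number of $R$-generators of a faithful $RG$-module. Over a field this is the faithful dimension of $G$. The standard $p$-groups of large faithful dimension become small once $R$ is chosen well. We show that for every prime $p$ there are groups of order $p^n$ with $m_R(G)\ge\exp(n^{1/4-o(1)})$ for all $R$ simultaneously. Hence the smallest finite ring whose unit group contains $G$ can have order doubly exponential in a power of $n$. For groups of class at most $c<p$ we show that the worst case is $n^{\Theta(c)}$ when $70\le c\le n^{1/5}$. We also show that passing to a quotient can increase the invariant from $d$ to $\exp(d^{1/2-o(1)})$. The groups are finite central extensions of loop groups over $\Z/p^N\Z$, built from Toeplitz matrices.
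\end{abstract}

\maketitle

\section{Introduction}

The faithful dimension of a finite group $G$ over a field $K$ is the least $d$ for which $G$ is isomorphic to a subgroup of $\GL_d(K)$. For a $p$-group and $K=\C$ it equals the essential dimension of $G$, by a theorem of Karpenko and Merkurjev \cite{KM}. Bardestani, Mallahi-Karai and Salmasian \cite{BMS} computed it by the orbit method for the groups $\exp(\g\otimes\F_p)$ attached to a nilpotent Lie ring $\g$, and proved that it is piecewise polynomial in $p$. With Rumiantsau \cite{BMRS} they went on to groups over truncated valuation rings.

These dimensions can be very large. For a group of order $p^n$, the largest possible complex faithful dimension was found by Cernele, Kamgarpour and Reichstein \cite{CKR}; it is exponential in $n$. Moret\'o \cite{Mor} treats arbitrary finite groups. In the extremal examples, however, the size is caused by the choice of coefficients. The same groups have small faithful representations over $\F_p$, and the usual groups that are large over $\F_p$ are small over $\Z/p^N\Z$. We therefore let the coefficients vary.

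\begin{definition}
Let $R$ be a commutative principal ideal ring, with zero divisors allowed. For a finite group $G$, let $m_R(G)$ be the least $d$ such that $G$ acts faithfully and $R$-linearly on an $R$-module generated by $d$ elements. Put
\[
m_*(G):=\min_R m_R(G),
\]
where $R$ runs over all such rings.
\end{definition}

The minimum covers all fields, the rings $\Z$ and $\Z/N\Z$, and all discrete valuation rings and their quotients. The module need not be free. In particular, $m_\Z(G)$ is the least number of generators of an abelian group on which $G$ acts faithfully.

\begin{problem}\label{prob}
Is $m_*(G)$ bounded by a polynomial in $n$ for all groups $G$ of order $p^n$?
\end{problem}

This is the analogue for $p$-groups of the effective form of Ado's theorem. Birkhoff \cite{Bir} showed that a nilpotent Lie algebra of dimension $n$ and class $c$ has a faithful representation of dimension $n^{O(c)}$, and Burde obtained the bound $3\cdot 2^n/\sqrt n$ for all $c$; see \cite{Bur}. In the other direction, Benoist \cite{Ben} found an algebra for which dimension $n+1$ is not enough. We know of no superlinear lower bound for $m_*$ in the literature.

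We answer Problem \ref{prob} in the negative for every prime, with a lower bound that is exponential in a power of $n$.

The proof is a quantitative, finite version of a familiar fact: the center of an affine Kac--Moody algebra acts trivially on finite-dimensional modules, because it is spanned by a sum of coroots \cite{Kac}. We use a finite $p$-group in which a central element $z$ of large order is a product of eight root elements, and argue in two steps.
\begin{itemize}
\item Each of these root elements, and $z$ itself, is a power of the central commutator of a large Heisenberg subgroup. On a small module this forces the five commutators $y$ involved to satisfy $(y-1)^k=0$.
\item These five relations force a nontrivial power of $z$ to act trivially.
\end{itemize}

Two ingredients are classical. One is the description of the central extension of a loop group by Toeplitz matrices and determinants \cite[Chapter 6]{PS}. The other is the factorization of a diagonal matrix into four elementary matrices, which underlies the symbols of Dennis and Stein \cite{DS}. We prove what we need of both.

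\section{Main results}

\subsection{The effect of the coefficients}
The following examples show why Problem \ref{prob} is not answered by the known extremal groups.

\begin{example}
The Heisenberg group $\Heis_{2s+1}(\F_p)$ has faithful dimension at least $p^s$ over every field of characteristic different from $p$. Over $\F_p$ it has a faithful representation of dimension $s+2$.
\end{example}

\begin{example}
The cyclic group $C_{p^s}$ has faithful dimension $p^{s-1}+1$ over every field of characteristic $p$. It acts faithfully on $\Z/p^{s+2}\Z$ through multiplication by $1+p^2$. Similarly, McNinch \cite{McN} showed that for odd $p$ the group $\mathrm{SL}_2$ over Witt vectors of length two, viewed as an algebraic group over the residue field, has faithful dimension $p+3$.
\end{example}

\begin{example}
The group $G=\Heis_{2s+1}(\F_p)\times C_{p^s}$ has order $p^{3s+1}$, and its faithful dimension exceeds $p^{s-1}$ over every field. Nevertheless $m_\Z(G)\le s+3$.
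\end{example}

Our main theorem gives groups for which no choice of coefficients helps.

\begin{theorem}\label{main}
There are absolute constants $\kappa>0$ and $n_0$ such that, for every prime $p$ and every $n\ge n_0$, some group $G$ of order $p^n$ satisfies
\[
m_*(G)\ge \exp\left(\frac{\kappa\, n^{1/4}}{\sqrt{\log n}}\right).
\]
\end{theorem}

For finite modules the conclusion holds over every ring.

\begin{corollary}\label{rings}
Let $G$ be as in Theorem \ref{main}. If $G$ acts faithfully on a finite abelian group $M$, then
\[
\log_2|M|\ge\exp\big(\kappa\, n^{1/4}/\sqrt{\log n}\big).
\]
If $G$ embeds in $\GL_d(A)$ for a finite ring $A$, commutative or not, then $d\log_2|A|$ satisfies the same bound.
\end{corollary}

The ring $\F_pG$ has order $p^{p^n}$. So for fixed $p$, the smallest finite ring whose unit group contains a given group of order $p^n$ has order $\exp\exp(n^{\Theta(1)})$ in the worst case. Also, a group of order $p^n$ has a power-commutator presentation of length $O(n^3\log p)$. Corollary \ref{rings} shows that such a presentation cannot in general be replaced by matrices of polynomial bit size over any finite ring.

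\subsection{Groups in the Lazard correspondence}
The groups studied in \cite{BMS,BMRS} have nilpotency class less than $p$. For such groups we determine the worst case up to a constant in the exponent, in a polynomial range of the class. Thus a bound of Birkhoff's shape is optimal.

\begin{theorem}\label{class}
Let $p>c$, and let $M_p(n,c)$ be the maximum of $m_*(G)$ over groups $G$ of order $p^n$ and class at most $c$. Then $M_p(n,c)\le (n+1)^c$. If $c\ge70$ and $n\ge c^5$, then
\[
n^{c/2800}\le M_p(n,c)\le (n+1)^c.
\]
\end{theorem}

For fixed class and $p\le c$, a polynomial upper bound follows from the recent solution of Plotkin's conjecture on dimension subgroups \cite{Plo}. We do not use that result.

\subsection{Quotients}
Neumann \cite{Neu} showed that a quotient of a permutation group can require exponentially larger degree. Meyer and Reichstein \cite{MR} showed that the complex faithful dimension of a $p$-group can grow by an arbitrarily large factor on passing to a quotient. In our examples the growth persists whatever coefficients are used for the quotient.

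\begin{theorem}\label{quot}
There are absolute constants $\kappa>0$ and $d_0$ with the following property. For every prime $p$ and every $d\ge d_0$, there is a finite $p$-group $\Gamma$ with a quotient $G$ such that
\[
m_\Z(\Gamma)\le d\qquad\text{and}\qquad m_*(G)\ge\exp\big(\kappa\sqrt{d/\log d}\big).
\]
\end{theorem}

\subsection{The explicit family}
All the lower bounds come from one construction.

\begin{theorem}\label{family}
Let $p$ be a prime and let $m\ge k\ge1$ be integers. Put
\[
r:=m+2,\qquad L:=\lfloor\log_p(4k)\rfloor,\qquad N:=(70+L)k.
\]
There is a finite $p$-group $\Gamma$ of class less than $N$ with a quotient $G$ such that
\[
m_\Z(\Gamma)\le 4rN,\qquad |G|\le p^{5r^2N^2},\qquad m_*(G)\ge\binom mk^{1/2}.
\]
\end{theorem}

\begin{remark}
We do not know whether the exponent $1/4$ in Theorem \ref{main} is optimal. Our argument also gives no lower bound in Ado's theorem over $\C$. If $\Z/p^N\Z$ is replaced by $\C[t]/(t^N)$, the resulting Lie algebra is positively graded by the degree in $t$. It therefore has a faithful complex representation of dimension one more than its own.
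\end{remark}

\section{Preliminaries}

\subsection*{Notation}
We write $[a,b]=aba^{-1}b^{-1}$, and $v$ for the valuation on the ring $\Z_p$ of $p$-adic integers. If $g$ has $p$-power order, then $g^\alpha$ is defined for all $\alpha\in\Z_p$. Note that $m_*(H)\le m_*(G)$ for every subgroup $H$ of $G$.

Over a principal ideal ring $R$, every submodule of $R^s$ is generated by $s$ elements, as one sees by projecting to the last coordinate and using induction. The same therefore holds for submodules of any module with $s$ generators.

\subsection{Heisenberg systems}

\begin{definition}
A \emph{Heisenberg system of rank $m$} for $y\in G$ is a family $a_1,\dots,a_m,b_1,\dots,b_m$ of elements of $G$, all commuting with $y$, such that
\[
[a_i,a_j]=[b_i,b_j]=1,\qquad [a_i,b_i]=y,\qquad [a_i,b_j]=1\quad(i\ne j).
\]
\end{definition}

\begin{lemma}\label{heis}
Let $R$ be a principal ideal ring, and let $M$ be an $RG$-module generated by $d$ elements over $R$. Suppose that $y\in G$ has a Heisenberg system of rank $m$ and that $(y-1)^k$ is nonzero on $M$. Then $d^2\ge\binom mk$.
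\end{lemma}

\begin{proof}
Define commuting $R$-linear operators on $\End_R(M)$ by $\partial_iX:=a_iXa_i^{-1}-X$. For each $k$-element subset $S$ of $\{1,\dots,m\}$ put
\[
B_S:=\prod_{i\in S}(b_i-1)\in\End_R(M),\qquad \partial_S:=\prod_{i\in S}\partial_i.
\]
We have $\partial_i(b_i-1)=(y-1)b_i$, and $a_i$ commutes with $y$ and with $b_j$ for $j\ne i$. Hence
\[
\partial_SB_S=(y-1)^k\prod_{i\in S}b_i.
\]
If $T\ne S$ also has $k$ elements, then some $i\in T$ is not in $S$, so $\partial_TB_S=0$.

Let $\mathfrak a\subset R$ be the annihilator of the endomorphism $(y-1)^k$. It is a proper ideal. If $\sum_Sc_SB_S=0$ with $c_S\in R$, then applying $\partial_S$ and cancelling the invertible factor $\prod_{i\in S}b_i$ gives $c_S\in\mathfrak a$. So the span of the $B_S$ maps onto $(R/\mathfrak a)^{\binom mk}$, and it needs at least $\binom mk$ generators.

On the other hand, evaluation at the generators of $M$ embeds $\End_R(M)$ in $M^d$. Every submodule of $\End_R(M)$ is therefore generated by $d^2$ elements.
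\end{proof}

\subsection{Nilpotent roots of a split polynomial}

\begin{lemma}\label{padic}
Let $w$ be an element of a $\Z_p$-algebra with $w^k=0$. Let $D,\epsilon_1,\dots,\epsilon_s\in\Z_p$, with $v(\epsilon_j)\le\lambda$ for all $j$. If
\[
D\,w\prod_{j=1}^s(w-\epsilon_j)=0,
\]
then $p^{\lambda k}D\,\epsilon_1\cdots\epsilon_s\,w=0$.
\end{lemma}

\begin{proof}
Write $\prod_j(X-\epsilon_j)=\sum_lc_lX^l$. Up to sign, $c_0$ is the product of all the $\epsilon_j$, and $c_l$ is a sum of products omitting $l$ of them. Hence $p^{\lambda l}c_l\in c_0\Z_p$.

We show by descending induction that $p^{\lambda(k-i)}Dc_0w^i=0$ for $1\le i\le k$. This is clear for $i=k$. For $i<k$, multiplying the hypothesis by $p^{\lambda(k-i)}w^{i-1}$ gives
\[
p^{\lambda(k-i)}Dc_0\,w^i=-\sum_{l\ge1}p^{\lambda(k-i)}Dc_l\,w^{i+l}.
\]
The terms with $i+l\ge k$ vanish. In each remaining term the scalar is a multiple of $p^{\lambda(k-i-l)}Dc_0$, so the term vanishes by induction. The case $i=1$ proves the lemma.
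\end{proof}

\section{Toeplitz groups over $\Z/p^N\Z$}\label{construction}

In this section and the next, $p,k,m,r,L,N$ are as in Theorem \ref{family}.

\subsection{The groups $\Gamma$ and $G$}
Put $\Lambda:=\Z/p^N\Z$, and let $V$ be the free $\Lambda$-module with basis $e_0,e_1,e_2,\dots$. Write $E_{ij}$ for the matrix units. For $i,j\ge0$ define
\[
T_{ij}:=\sum_{t\ge0}E_{i+tr,\,j+tr}\in\End_\Lambda(V).
\]
Then $T_{ij}-T_{i+r,j+r}=E_{ij}$, and
\begin{equation}\label{mult}
T_{ij}T_{j'l}=
\begin{cases}
0&\text{if } j\not\equiv j'\pmod r,\\
T_{i+j'-j,\;l}&\text{if } j\equiv j'\pmod r\text{ and } j\le j',\\
T_{i,\;l+j-j'}&\text{if } j\equiv j'\pmod r\text{ and } j\ge j'.
\end{cases}
\end{equation}
In particular, if $i$ and $j$ range over a set of pairwise incongruent indices modulo $r$, then the $T_{ij}$ multiply like matrix units.

Let $\J$ be the $\Lambda$-span of the elements
\[
p^sT_{ij},\qquad s\ge1,\quad 0\le i,j<2rs.
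\]
By \eqref{mult}, $\J$ is closed under multiplication. It is finite, because only $s<N$ contributes, and $\J^N=0$. Hence
\[
\Gamma:=1+\J
\]
is a finite $p$-group of class less than $N$.

Call a matrix \emph{finitary} if it has finitely many nonzero entries. Every element of $\Gamma$ has finitely many nonzero entries in each row and each column. The finitary elements of $\J$ therefore form an ideal $\J_0$, and $\Gamma_0:=1+\J_0$ is a normal subgroup of $\Gamma$. The determinant is a homomorphism $\Gamma_0\to1+p\Lambda$.

This homomorphism is invariant under conjugation by $\Gamma$. Indeed, let $g\in\Gamma$ and $X\in\J_0$, and put $B:=Xg^{-1}$. Choose a projection $P$ onto the span of finitely many basis vectors such that $B=PBP$. The matrices $1+gB$ and $1+Bg$ are block triangular, so
\[
\det(1+gB)=\det(1+PgP\cdot B)=\det(1+B\cdot PgP)=\det(1+Bg).
\]
We may thus define
\[
K:=\{g\in\Gamma_0:\det g=1\},\qquad G:=\Gamma/K.
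\]
The subgroup $\Gamma_0/K$ is central in $G$, and the determinant embeds it in $1+p\Lambda$.

\begin{lemma}\label{size}
We have $|G|\le p^{5r^2N^2}$ and $m_\Z(\Gamma)\le4rN$.
\end{lemma}

\begin{proof}
Modulo finitary matrices, $T_{ij}$ equals $T_{i+r,j+r}$. So $\J/\J_0$ embeds in the span of the classes of the $T_{ij}$ with $\min(i,j)<r$ and $\max(i,j)<2rN$. There are at most $4r^2N$ such pairs. Hence $|\Gamma/\Gamma_0|=|\J/\J_0|\le p^{4r^2N^2}$. Since $|\Gamma_0/K|\le p^N$, the first bound follows.

Let $W_0$ be the span of the $e_j$ with $j<2rN$, and put $W:=W_0+\J W_0$. This is a $\Gamma$-submodule contained in the span of the $e_j$ with $j<4rN$, so it has at most $4rN$ generators.

It remains to check that $W$ is faithful. Let $X=\sum_{i,j<2rN}c_{ij}T_{ij}\in\J$ kill $W_0$. If $c_{ij'}=0$ for all $i$ and all $j'<j$, then $Xe_j=\sum_ic_{ij}e_i$. Induction on $j$ shows that all $c_{ij}$ vanish, so $X=0$.
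\end{proof}

\subsection{Five distinguished elements}
Let $0\le i,j<2r$ with $i\not\equiv j\pmod r$, and let $a\in p\Z_p$. Put
\[
x_{ij}(a):=1+aT_{ij}\in\Gamma,\qquad y_{ij}:=x_{ij}(p^2).
\]
Since $T_{ij}^2=0$, we have $x_{ij}(p^2\alpha)=y_{ij}^\alpha$ for $\alpha\in\Z_p$. We use the same letters for the images of these elements in $G$.

\begin{lemma}\label{word}
For $u\in1+p^4\Z_p$ put
\[
\alpha:=\frac{u-1}{p^4},\qquad \beta:=\frac{u^{-1}-1}{p^4},\qquad
h_{ij}(u):=y_{ij}^{\alpha}\,y_{ji}\,y_{ij}^{\beta}\,y_{ji}^{-u}.
\]
Then, in $\Gamma$,
\[
h_{01}(u)\,h_{1r}(u)=\mathrm{diag}(u,1,1,\dots).
\]
\end{lemma}

\begin{proof}
Put $a:=p^2\alpha$ and $b:=p^2$. Then $u=1+ab$ and $p^2\beta=-a/u$. We have
\[
\begin{pmatrix}1&a\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\b&1\end{pmatrix}
\begin{pmatrix}1&-a/u\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-bu&1\end{pmatrix}
=\begin{pmatrix}u&0\\0&u^{-1}\end{pmatrix}.
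\]
By \eqref{mult} it follows that $h_{ij}(u)=1+(u-1)T_{ii}+(u^{-1}-1)T_{jj}$.

Thus $h_{01}(u)$ multiplies $e_0,e_r,e_{2r},\dots$ by $u$ and $e_1,e_{r+1},\dots$ by $u^{-1}$. The element $h_{1r}(u)$ multiplies $e_1,e_{r+1},\dots$ by $u$ and $e_r,e_{2r},\dots$ by $u^{-1}$. Both fix all other basis vectors. In the product only the factor at $e_0$ survives.
\end{proof}

Put $u_0:=1-p^4$, and let $z\in G$ be the image of $\mathrm{diag}(u_0,1,1,\dots)\in\Gamma_0$. For every prime $p$ we have
\begin{equation}\label{val}
v(u_0^j-1)=4+v(j)\qquad(j\in\Z,\ j\ne0).
\end{equation}
So $z$ is a central element of order $p^{N-4}$. Define
\[
Y:=\{y_{01},\ y_{10},\ y_{1r},\ y_{r1},\ z\}\subset G.
\]

\begin{lemma}\label{systems}
Every element of $Y$ has a Heisenberg system of rank $m$ in $G$.
\end{lemma}

\begin{proof}
In both cases below, the system is indexed by the $m$ integers $l=2,\dots,r-1$.

Let $(i,j)$ be one of $(0,1)$, $(1,0)$, $(1,r)$, $(r,1)$. The indices $i,j,2,\dots,r-1$ are pairwise incongruent modulo $r$. The usual relations among elementary matrices then show that $a_l:=x_{il}(p)$ and $b_l:=x_{lj}(p)$ form a Heisenberg system for $y_{ij}$.

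For $z$, put $S_l:=T_{l+r,l}$ and $S_l^*:=T_{l,l+r}$, and take
\[
a_l:=1+p^2S_l,\qquad b_l:=1+p^2S_l^*.
\]
These lie in $\Gamma$, and elements with different $l$ commute by \eqref{mult}. Also $S_l^*S_l-S_lS_l^*=E_{ll}$, so
\[
[b_l,a_l]=1+(b_la_l-a_lb_l)\,b_l^{-1}a_l^{-1}=1+p^4E_{ll}\,b_l^{-1}a_l^{-1}\in\Gamma_0.
\]
The $(l,l)$ entry of $(S_l^*)^sS_l^t$ is $1$ if $s=t$ and $0$ otherwise. Expanding the inverses in geometric series, we find that the $(l,l)$ entry of $b_l^{-1}a_l^{-1}$ is $\sum_sp^{4s}=u_0^{-1}$. Hence
\[
\det[b_l,a_l]=1+p^4u_0^{-1}=u_0^{-1}.
\]
Therefore $[a_l,b_l]=z$ in $G$. Since $z$ is central, this is a Heisenberg system for $z$.
\end{proof}

\section{A relation in the group ring}

\begin{proposition}\label{relation}
Let $I$ be the two-sided ideal of $\Z G$ generated by the five elements $(y-1)^k$ with $y\in Y$. Then
\[
z^{p^{N-5}}-1\in I.
\]
\end{proposition}

\begin{proof}
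Put $\E:=\Z G/I$ and $\E_p:=\E\otimes\Z_p$, and let $w:=z-1$. Then $w^k=0$ in both rings. We work in $\E_p$ until the last step.

\smallskip
\emph{Step 1: the powers of $z$ are given by a Laurent polynomial.}
For $y\in Y$ and $\gamma\in\Z_p$ we have
\begin{equation}\label{binom}
y^\gamma=\sum_{i=0}^{k-1}\binom\gamma i(y-1)^i\qquad\text{in }\E_p.
\end{equation}
For integers $\gamma\ge0$ this is the binomial theorem. It extends to $\Z_p$ by continuity, since $\E_p$ is a finitely generated $\Z_p$-module.

Let $u\in1+p^4\Z_p$, and let $\alpha,\beta$ be as in Lemma \ref{word}. For $i<k$ we have $v(i!\,p^{4i})\le5k$. Hence
\[
p^{5k}\binom\alpha i\quad\text{and}\quad p^{5k}\binom{-u}i
\]
are polynomials in $u$, and $p^{5k}\binom\beta i$ is a polynomial in $u^{-1}$. All three have degree less than $k$ and coefficients in $\Z_p$.

Of the eight factors of $h_{01}(u)h_{1r}(u)$, four have exponent $\alpha$ or $-u$, two have exponent $\beta$, and two do not depend on $u$. We apply \eqref{binom} to the first six and take $u=u_0^t$. By Lemma \ref{word}, there are elements $C_j\in\E_p$, independent of $t$, such that
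\begin{equation}\label{laurent}
p^{30k}z^t=\sum_{j=-2k}^{4k}C_j\,u_0^{jt}\qquad\text{for all integers }t\ge0.
\end{equation}

\smallskip
\emph{Step 2: a polynomial equation for $z$.}
Put $\Phi(X):=\prod_{j=-2k}^{4k}(X-u_0^j)$. Taking the linear combination of the equations \eqref{laurent} given by the coefficients of $\Phi$, we obtain
\[
p^{30k}\Phi(z)=\sum_jC_j\Phi(u_0^j)=0.
\]
With $\epsilon_j:=u_0^j-1$, this reads
\[
p^{30k}\,w\prod_{\substack{-2k\le j\le4k\\ j\ne0}}(w-\epsilon_j)=0.
\]

\smallskip
\emph{Step 3: the order of $z$.}
By \eqref{val}, each of these $\epsilon_j$ has valuation at most $4+L$, and
\[
\sum_jv(\epsilon_j)=24k+v\big((4k)!\big)+v\big((2k)!\big)\le30k.
\]
Lemma \ref{padic} gives $p^ew=0$, where $e:=(64+L)k$.

Now $N-5\ge e+k$. For $1\le i<k$ the binomial coefficient $\binom{p^{N-5}}i$ has valuation $N-5-v(i)\ge e$. Hence
\[
z^{p^{N-5}}-1=\sum_{i=1}^{k-1}\binom{p^{N-5}}iw^i=0\qquad\text{in }\E_p.
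\]

\smallskip
\emph{Step 4: descent to $\E$.}
Expanding $(1+w)^{p^N}=1$ gives $p^Nw\in w^2\Z[w]$. Together with $w^k=0$, this gives $p^{Nk}w=0$ in $\E$. So $z^{p^{N-5}}-1$ is a $p$-power torsion element of the finitely generated abelian group $\E$. The map $\E\to\E_p$ is injective on such elements, so $z^{p^{N-5}}-1=0$ in $\E$.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem \ref{family}}
Take $\Gamma$ and $G$ as in Section \ref{construction}. The bound on the class was noted there, and Lemma \ref{size} gives the bounds on $m_\Z(\Gamma)$ and $|G|$.

Let $R$ be a principal ideal ring, and let $M$ be a faithful $RG$-module with $d$ generators over $R$. Since $z$ has order $p^{N-4}$, the element $z^{p^{N-5}}-1$ is nonzero on $M$. By Proposition \ref{relation}, the ideal $I$ does not annihilate $M$. Hence $(y-1)^k$ is nonzero on $M$ for some $y\in Y$. Lemmas \ref{systems} and \ref{heis} now give $d^2\ge\binom mk$. \qed

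\subsection{Proofs of Theorem \ref{main}, Corollary \ref{rings} and Theorem \ref{quot}}
Apply Theorem \ref{family} with $m=2k$. Then $r\le4k$ and $N\le k(72+\log_2k)$ for every prime $p$. Since $\binom{2k}k\ge2^k$, we obtain
\[
m_*(G)\ge2^{k/2},
\]
together with
\[
\log_p|G|\le80k^4(72+\log_2k)^2,\qquad m_\Z(\Gamma)\le16k^2(72+\log_2k).
\]

For Theorem \ref{main}, choose the largest $k$ with $80k^4(72+\log_2k)^2\le n$. For large $n$, this $k$ is at least an absolute constant times $n^{1/4}/\sqrt{\log n}$. The direct product of $G$ with a suitable elementary abelian group has order exactly $p^n$, and its value of $m_*$ is at least that of $G$.

For Theorem \ref{quot}, choose instead the largest $k$ with $16k^2(72+\log_2k)\le d$. For large $d$, this $k$ is at least an absolute constant times $\sqrt{d/\log d}$.

For Corollary \ref{rings}, note that a finite abelian group $M$ is generated by at most $\log_2|M|$ elements. If $G$ acts faithfully on $M$, then $\log_2|M|\ge m_\Z(G)\ge m_*(G)$. The second assertion is the case $M=A^d$. \qed

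\subsection{Proof of Theorem \ref{class}}
The upper bound is the group version of Birkhoff's argument. Let $G$ have order $p^n$ and class at most $c<p$. By the Lazard correspondence \cite[Chapters 9 and 10]{Khu}, $G$ is a Lie ring $\g$ of class at most $c$ equipped with the Baker--Campbell--Hausdorff product $x*y$. The denominators that occur in this product are prime to $p$.

Let $\mathcal P$ be the group of functions $\g\to\Z/p^n\Z$ of the form
\[
x\longmapsto\sum_{j=0}^c\beta_j(x,\dots,x),
\]
where $\beta_0$ is a constant and $\beta_j$ is additive in each of its $j$ arguments. The additive group of $\g$ has at most $n$ generators. So $\mathcal P$ has at most $1+n+\dots+n^c\le(n+1)^c$ generators.

For an additive map $\theta\colon\g\to\Z/p^n\Z$ and $g\in G$, the function $x\mapsto\theta(x*g)$ lies in $\mathcal P$. These functions span a subgroup of $\mathcal P$ that is stable under right translation. The action on this subgroup is faithful, because for every $g\ne0$ there is a $\theta$ with $\theta(0*g)\ne\theta(0)$. Hence $m_*(G)\le(n+1)^c$.

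For the lower bound, suppose that $c\ge70$ and $n\ge c^5$. Put
\[
k:=\lfloor c/70\rfloor,\qquad m:=\big\lfloor\sqrt{n/5}\,/c\big\rfloor-2.
\]
Since $p>c\ge4k$, we have $L=0$ and $N=70k\le c$. Since $\sqrt n/c\ge70^{3/2}>500$, we have $m\ge\sqrt n/(3c)$. It follows that
\[
m/k\ge\sqrt n/c^2\ge n^{1/10}.
\]
Theorem \ref{family} gives a group $G$ of class less than $c$ and order at most $p^{5r^2c^2}\le p^n$, with
\[
m_*(G)\ge(m/k)^{k/2}\ge n^{k/20}\ge n^{c/2800}.
\]
The last inequality uses $k\ge c/140$. Taking the direct product with an elementary abelian group makes the order exactly $p^n$. \qed

\end{document}
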